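\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathcal C}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Reductions via monomial lattices]
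{Reductions of group-theoretical categories via monomial lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof and Gelaki that a
prime is bad for a group-theoretical fusion category if and only if it
divides the dimension of a simple object. The required integral form
is written down directly: it consists of the direct summands of
monomial lattices. No Morita equivalence is used. Like the original
proof, ours quotes the It\^o--Michler theorem. We show that this
dependence is inherent, by deducing the It\^o--Michler theorem from
the theorem of Etingof and Gelaki without the classification of finite
simple groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns semisimple reductions of group-theoretical fusion
categories modulo primes. Let $\C$ be a fusion category over $\Qb$.
Following Etingof and Gelaki \cite{EG}, call a prime $p$ {\bf good}
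for $\C$ if, after extension of scalars to $\Qb_p$, the category $\C$
comes from a semisimple rigid tensor category over the ring of
integers of $\Qb_p$. Otherwise call $p$ {\bf bad}. The main theorem of
that paper \cite[Theorem 3.5]{EG} says that the bad primes of a
group-theoretical category $\C(G,H,\omega,\psi)$ are exactly the prime
divisors of the dimensions of its simple objects. Our goal is to give
a simpler proof.

Suppose that $p$ divides none of these dimensions. The proof in
\cite{EG}, the only earlier one we know, first applies the
It\^o--Michler theorem to see that the Sylow $p$-subgroup $A$ of $H$
is normal and abelian. It then splits $H$ over $A$, shows that $A$ is
normal in $G$, and shows that a family of $2$-cocycles on $A$ is
trivial. Next it applies Naidu's Morita equivalence
\cite[Theorem 4.9]{N} and follows a module category through that
equivalence, by a computation which is left to the reader. The outcome
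is a second presentation of $\C$, with a subgroup of order prime to
$p$, and this presentation is reduced modulo $p$.

We keep the first step and dispense with all the others. Staying in
the given presentation, we take the direct summands of the lattices
induced from rank one bimodules over $A$. Frobenius reciprocity and
Maschke's theorem show that they form a semisimple category, and a
count modulo $p$ shows that every simple object of $\C$ occurs.
Rigidity needs no separate check: it follows from the same formula
that proves the opposite implication.

We do not remove the It\^o--Michler theorem, so our proof still
depends on the classification of finite simple groups. However, we
show that the theorem of Etingof and Gelaki implies the It\^o--Michler
theorem by an elementary argument. Thus any proof of the former must
either quote the latter or yield a new proof of it.

Section 2 contains the definitions and the criterion for rigidity.
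The theorem is proved in Section 3. In Section 4, which is not needed
for that proof, we deduce the It\^o--Michler theorem from it.
Section 5 poses two questions.

\section{Good and bad primes}

Fix a prime $p$ and an embedding of $\Qb$ into $K:=\Qb_p$. Let $\OO$
be the ring of integers of $K$, and $\m$ its maximal ideal. Thus $\OO$
is a Henselian valuation ring with residue field
$\overline{\mathbb F}_p$, and finitely generated torsion-free
$\OO$-modules are free. We extend scalars once and for all, and regard
fusion categories as defined over $K$. We write $\dim$ for the
Frobenius--Perron dimension.

\begin{definition}
A {\bf form} of a fusion category $\C$ is an additive $\OO$-linear
monoidal category $\Ct$, together with a tensor equivalence
$\Ct\otimes_\OO K\cong\C$, such that every object of $\Ct$ is a finite
direct sum of objects $S_i$ with $\Hom(S_i,S_j)=\delta_{ij}\OO$. The
prime $p$ is {\bf good} for $\C$ if $\C$ has a rigid form, and
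{\bf bad} otherwise.
\end{definition}

This restates \cite[Definition 2.1]{EG}; the good reduction is
obtained from a rigid form by reducing its $\Hom$ modules modulo $\m$.
The $S_i$ correspond bijectively to the simple objects of $\C$, and we
call them simple as well.

Suppose that all objects of $\C$ have integer dimension. Then $\C$ has
a spherical structure whose dimensions are the Frobenius--Perron ones
\cite[Propositions 8.23, 8.24]{ENO}. Consequently, let $V$ be simple,
and let
$$
e\colon W\otimes V\to\one,\quad c\colon\one\to V\otimes W,\qquad
e'\colon V\otimes W\to\one,\quad c'\colon\one\to W\otimes V
$$
be such that $(e,c)$ and $(e',c')$ make $W$ a left and a right dual
of $V$. Then M\"uger's squared norm \cite{Mu} of $V$ is
\begin{equation}\label{norm}
(e'c)(ec')=(\dim V)^2 .
\end{equation}

The ``only if'' part of the next lemma is the observation of
\cite[Proposition 2.4]{EG}.

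\begin{lemma}\label{rigid}
Let $\C$ be a fusion category with integer dimensions. A form $\Ct$ of
$\C$ is rigid if and only if $p$ divides the dimension of no simple
object.
\end{lemma}

\begin{proof}
Let $V\in\Ct$ be simple, and let $W\in\Ct$ be the simple object which
is dual to $V$ over $K$. It is the only candidate for a left or right
dual of $V$ in $\Ct$. The unit object occurs exactly once in
$V\otimes W$ and in $W\otimes V$. So the four $\Hom$ modules above are
free of rank one, and we may choose generators $e,c,e',c'$ with
$e'c=ec'=1$. Define $\alpha,\beta\in\OO=\End(V)$ by
$$
\alpha=(1_V\otimes e)(c\otimes 1_V),\qquad
\beta=(e'\otimes 1_V)(1_V\otimes c').
$$
Over $K$ the dualities exist and are unique up to scaling. Hence, for
$x,y\in K$, the pair $(xe,yc)$ is a duality exactly when
$xy\alpha=1$, and $(xe',yc')$ is a duality exactly when $xy\beta=1$.
So $V$ has both duals in $\Ct$ if and only if $\alpha$ and $\beta$ are
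units. On the other hand, \eqref{norm} gives
$\alpha\beta(\dim V)^2=1$. Thus $\alpha$ and $\beta$ are units if and
only if $p\nmid\dim V$. Direct sums of objects with duals have duals,
so the lemma follows.
\end{proof}

\section{Bad primes for group-theoretical categories}

Let $H\subseteq G$ be finite groups, and let
$\omega\in Z^3(G,K^\times)$ and $\psi\in C^2(H,K^\times)$ be
normalized, with $\omega|_H=d\psi$. The category
$\C=\C(G,H,\omega,\psi)$ consists of the bimodules over the twisted
group algebra $K^\psi[H]$ in $\Vect_G^\omega$. The dimension of an
object is the dimension of its underlying vector space divided by
$|H|$. Each simple object has dimension
$[H:H\cap gHg^{-1}]\dim\rho$ for some $g\in G$ and some irreducible
projective representation $\rho$ of $H\cap gHg^{-1}$, and the
bimodules supported on $H$ form a copy of $\Rep(H)$; see \cite{O} and
\cite[Theorems 4.1, 5.1]{GN}. Recall also that the degree of an
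irreducible projective representation divides the order of the group.
We need only two consequences.
\begin{enumerate}
\item[(a)] Every irreducible degree of $H$ is the dimension of a
simple object of $\C$.
\item[(b)] If $H$ is a $p$-group, then the dimension of every simple
object of $\C$ is a power of $p$.
\end{enumerate}

We may assume that $\omega$ and $\psi$ take values in $\OO^\times$.
Indeed, $K^\times\cong\OO^\times\times\mathbb Q$, and finite groups
have no rational cohomology in positive degrees. So the
$\mathbb Q$-components of $\omega$ and $\psi$ have the form $d\mu$ and
$\mu|_H\,d\nu$. They are removed by twisting $\Vect_G^\omega$ by $\mu$
and rescaling the basis of $K^\psi[H]$ by $\nu$.

For a subgroup $F\subseteq H$, put $\C_F=\C(G,F,\omega,\psi|_F)$, and
let $\OO^\psi[F]$ be the twisted group algebra over $\OO$, with basis
$u_f$, $f\in F$. An {\bf $F$-lattice} is a bimodule over $\OO^\psi[F]$
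in the category of $G$-graded free $\OO$-modules of finite rank, with
associator $\omega$. Multiplication by $u_f$, on either side, maps
each homogeneous component of a lattice isomorphically onto another.
Hence an $F$-lattice is free over $\OO^\psi[F]$ on either side. It
follows that $F$-lattices form a monoidal category $\LL_F$, in which
$\operatorname{rank}_\OO/|F|$ is multiplicative.

We have $\LL_F\otimes_\OO K\cong\C_F$. Indeed, an object of $\C_F$
contains the lattice spanned by the vectors $u_fxu_{f'}$, where $x$
runs over a homogeneous basis, and any morphism preserves given
lattices after scaling.

Call an $F$-lattice a {\bf line} if it has rank $|F|$ over $\OO$. The
unit object is a line, and a tensor product of lines is a line.

\begin{lemma}\label{line}
If $L,L'\in\LL_F$ are lines, then $\Hom(L,L')$ is either zero or
freely generated over $\OO$ by an isomorphism.
\end{lemma}

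\begin{proof}
Each nonzero homogeneous component of a line has rank one, and a basis
vector of it freely generates the line as a right module. So a nonzero
morphism $\phi$ is determined by an equation $\phi(x)=\lambda x'$,
where $x,x'$ are such generators and $0\ne\lambda\in\OO$. Then
$\lambda^{-1}\phi$ is an isomorphism, and it generates $\Hom(L,L')$.
\end{proof}

As in \cite{EG}, the one deep input is the following result on finite
groups. We use only its normality assertion.

\begin{theorem}[It\^o--Michler, \cite{It,Mi}]\label{im}
A finite group with no irreducible degree divisible by $p$ has a
normal abelian Sylow $p$-subgroup.
\end{theorem}

\begin{theorem}[Etingof--Gelaki]\label{main}
The bad primes of $\C=\C(G,H,\omega,\psi)$ are exactly the primes
which divide the dimension of at least one simple object of $\C$.
\end{theorem}

\begin{proof}
If $p$ divides such a dimension, then $p$ is bad by Lemma \ref{rigid}.
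Suppose that it divides none. By the same lemma, it suffices to
construct any form of $\C$.

By (a) and Theorem \ref{im}, the Sylow $p$-subgroup $A$ of $H$ is
normal. (It may be trivial.) Put $Q=H/A$ and $R=\OO^\psi[H]$, and
denote the tensor product over $\OO^\psi[A]$ by juxtaposition. For a
coset $s\in Q$, the span $R_s$ of the $u_h$, $h\in s$, is a line in
$\LL_A$. We have $R=\bigoplus_sR_s$, and multiplication gives
isomorphisms $R_sR_t\cong R_{st}$.

Restriction $\LL_H\to\LL_A$ has the left adjoint
$$
I(X)=RXR=\bigoplus_{s,t\in Q}R_sXR_t .
$$
Call $I(L)$ a {\bf monomial lattice} if $L\in\LL_A$ is a line. Let
$\Ct\subseteq\LL_H$ be the full subcategory of direct summands of
finite direct sums of monomial lattices. We claim that $\Ct$ is a form
of $\C$.

\smallskip
{\it Step 1: $\Ct$ is semisimple.}
For lines $L,L'\in\LL_A$, adjunction gives
$$
\Hom(I(L),I(L'))=\bigoplus_{s,t\in Q}\Hom(L,R_sL'R_t).
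$$
By Lemma \ref{line}, each nonzero summand is generated by an
isomorphism $L\to R_sL'R_t$. The corresponding morphism
$$
\phi_{s,t}\colon I(L)\to I(R_sL'R_t)\cong I(L')
$$
is an isomorphism, and it maps $R_aLR_b$ onto $R_{as}L'R_{tb}$. In
particular, nonisomorphic monomial lattices have no nonzero morphisms
between them.

Now take $L'=L$. The $\phi_{s,t}$ with $R_sLR_t\cong L$ form a basis
of $E=\End(I(L))$. The automorphism $\phi_{s,t}\phi_{a,b}$ maps
$L=R_1LR_1$ onto $R_{as}LR_{tb}$, so it is a unit multiple of
$\phi_{as,tb}$. Thus $E$ is a twisted group algebra of a subgroup of
$Q^{\rm op}\times Q$, whose order is prime to $p$. By Maschke's
theorem, $E/\m E$ is a product of matrix algebras over
$\overline{\mathbb F}_p$. Since $\OO$ is Henselian, the matrix units
lift to $E$. So $E$ is a product of matrix algebras over $\OO$.

The same is then true for the endomorphism algebra of any finite
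direct sum of monomial lattices. As $\OO$ is local, every idempotent
in such an algebra is conjugate to a diagonal one. Hence every object
of $\Ct$ is a finite direct sum of images of diagonal matrix units.
Representatives $S_i$ of the isomorphism classes of these images
satisfy $\Hom(S_i,S_j)=\delta_{ij}\OO$. In particular, each
$S_i\otimes K$ is simple in $\C$.

\smallskip
{\it Step 2: every simple $V\in\C$ is isomorphic to some
$S_i\otimes K$.}
The restriction of $V$ to $\C_A$ has dimension $|Q|\dim V$, which is
prime to $p$. By (b), its simple summands have $p$-power dimensions,
so one of them has dimension $1$. That summand is $L\otimes K$ for a
line $L$. Adjunction gives a nonzero morphism $I(L)\otimes K\to V$,
and the claim follows from Step 1.

\smallskip
{\it Step 3: $\Ct$ is a monoidal subcategory of $\LL_H$.}
It is closed under tensor products, because
$$
I(L)\otimes_RI(L')\cong RLRL'R=\bigoplus_{s\in Q}I(LR_sL')
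$$
and each $LR_sL'$ is a line. By Step 2, some $S_i$ becomes isomorphic
to $R$ over $K$. Then $S_i$ is a line in $\LL_H$ with
$\Hom(S_i,R)\ne0$, so $S_i\cong R$ by Lemma \ref{line}. Thus $\Ct$
contains the unit object.

\smallskip
The tensor functor $\Ct\otimes_\OO K\to\C$ is fully faithful, and it
is essentially surjective by Step 2. So $\Ct$ is a form of $\C$.
\end{proof}

\begin{remark}
Steps 1 and 2 adapt familiar arguments about finite groups. Step 1 is
the description of the endomorphisms of an induced module in Clifford
theory (cf.\ \cite{D}). Step 2 is the observation that a character of
degree prime to $p$ has a linear constituent on a Sylow $p$-subgroup.
\end{remark}

\begin{example}
If $G=H$ and $\omega,\psi$ are trivial, then $\C=\Rep(H)$, and the
monomial lattices are the $\Ind_A^H\lambda$ for characters
$\lambda\colon A\to\OO^\times$. For the symmetric group on three
letters and $p=3$, the trivial character gives
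$\one\oplus\operatorname{sgn}$, and a nontrivial one gives a lattice
in the two-dimensional irreducible representation. This lattice is
reducible modulo $\m$ as a representation. It is nevertheless simple
in the good reduction, where it is the $\Hom$ modules that are
reduced.
\end{example}

\section{Bad primes for simple groups}

In this section we show that Theorem \ref{main} implies Theorem
\ref{im}. The classification of finite simple groups is not used.
Given a form $\Ct$ of $\C$, call a morphism of $\Ct\otimes K\cong\C$
{\bf integral} if it lies in $\Ct$.

We begin with a general fact. Related results, for categories of
global dimension prime to $p$, can be found in \cite{E}.

\begin{lemma}\label{braid}
If $\Ct$ is a rigid form of $\C$, then every braiding $b$ on $\C$ is
integral.
\end{lemma}

\begin{proof}
By naturality, it suffices to treat $b_{V,X}$ for a fixed simple $V$.
Put
$$
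a_X=(\operatorname{ev}_X\otimes1)(1\otimes b_{V,X})\colon
X^*\otimes V\otimes X\to V .
$$
By rigidity of $\Ct$, a multiple of $a_X$ is integral if and only if
the same multiple of $b_{V,X}$ is. There are finitely many simple
objects, and $a_\one=1_V$. So there is a nonzero $\lambda\in\OO$ such
that all the $\lambda a_X$ are integral and one of them is nonzero
modulo $\m$. For this $X$, the morphism $\lambda a_X$ has an integral
right inverse, since $V$ is simple. The hexagon axiom gives
$a_{X\otimes X}=a_X(1\otimes a_X\otimes1)$. Hence
$\lambda^2a_{X\otimes X}$ also has an integral right inverse $r$.
The equation $\lambda\cdot(\lambda a_{X\otimes X})r=1_V$ shows that
$\lambda$ is a unit.
\end{proof}

The construction of the word $w$ in the next proof goes back to
P.~Hall \cite{H}; see also \cite{A,L}.

\begin{proposition}\label{simple}
Let $G$ be a nonabelian finite simple group. Then every prime divisor
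of $|G|$ is bad for $\Rep(G)$.
\end{proposition}

\begin{proof}
Suppose that $\Rep(G)$ has a rigid form. For a word $w$ in the free
group $F_n$, let $z(w)$ be the number of solutions of $w=1$ in $G^n$.
We claim that
\begin{equation}\label{count}
z(w)/|G|^{n-1}\in\OO .
\end{equation}

Replacing each $x_i^{-1}$ by $x_i^{|G|-1}$, we may assume that
$w=x_{i_1}\cdots x_{i_m}$. Let $V$ be the regular representation. For
a suitable cyclic permutation $\sigma$ of the factors of
$V^{\otimes m}$, we have
$$
\Tr_V(g_{i_1}\cdots g_{i_m})=
\Tr_{V^{\otimes m}}\bigl(\sigma\circ
(g_{i_1}\otimes\cdots\otimes g_{i_m})\bigr).
$$
Averaging over $(g_1,\dots,g_n)\in G^n$, we get
$$
z(w)/|G|^{n-1}=\Tr_{V^{\otimes m}}(\sigma\pi_1\cdots\pi_n),
$$
where $\pi_i$ projects onto the $G$-invariants in the tensor product
of the factors numbered by those $j$ with $i_j=i$. Projections onto
isotypic components are integral in any form, and permutations of
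factors are integral by Lemma \ref{braid}. So
$\sigma\pi_1\cdots\pi_n$ is integral. Thus it lies in an algebra of
finite rank over $\OO$, and its eigenvalues lie in $\OO$. This proves
\eqref{count}.

Let $n$ be large, and choose a surjection $F_n\to G$, with kernel $N$.
Let $N_1,\dots,N_k$ be the other kernels of homomorphisms $F_n\to G$.
Each $N_j$ has index at most $|G|$, so it is not contained in $N$.
Since $G$ is simple, $N_j$ maps onto $G$. Since $G$ is perfect, the
iterated commutator subgroup
$[\cdots[N_1,N_2],\dots,N_k]\subseteq\bigcap_jN_j$ also maps onto $G$.
So we can choose $w\in\bigcap_jN_j$ with $w\notin N$. The
homomorphisms $F_n\to G$ which do not kill $w$ are exactly those with
kernel $N$. Hence $z(w)=|G|^n-|\Aut(G)|$.

By \eqref{count}, $|\Aut(G)|/|G|^{n-1}\in\OO$ for all large $n$.
Therefore $p$ does not divide $|G|$.
\end{proof}

\begin{corollary}\label{equiv}
Theorem \ref{main}, for the categories $\Rep(G)$ with $G$ simple,
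implies Theorem \ref{im}.
\end{corollary}

\begin{proof}
Consider the property that no irreducible degree is divisible by $p$.
By Theorem \ref{main} and Proposition \ref{simple}, a simple group
with this property has order $p$ or order prime to $p$. The rest is
It\^o's reduction to simple groups (see \cite{It} and
\cite[Section 3.1]{Mo}), which we recall.

The property passes to quotients and, by Clifford's theorem, to normal
subgroups. So a normal Sylow $p$-subgroup must be abelian, and it
remains to prove normality, by induction on $|G|$. Let $M$ be a
maximal normal subgroup of $G$. Its Sylow $p$-subgroup is normal in
$M$, hence in $G$. If this subgroup is nontrivial, we pass to the
quotient by it. So we may assume that $p\nmid|M|$ and $|G/M|=p$.

Let $P$ be a Sylow $p$-subgroup of $G$. It fixes every irreducible
character of $M$, since a character which is not fixed induces to an
irreducible one of degree divisible by $p$. By Brauer's permutation
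lemma, $P$ fixes every conjugacy class of $M$. Each class has size
prime to $p$, so it meets $C_M(P)$. A finite group is not the union of
the conjugates of a proper subgroup. Hence $C_M(P)=M$, and $P$ is
normal.
\end{proof}

\section{Questions}

\begin{question}
Suppose that $p$ divides no irreducible degree of $G$. Can one
construct a form of $\Rep(G)$ without knowing in advance that the
Sylow $p$-subgroup is normal?
\end{question}

By Lemma \ref{rigid} and Corollary \ref{equiv}, an elementary
construction would give a proof of the It\^o--Michler theorem which
avoids the classification.

\begin{question}
Is there an analogue of monomial lattices for weakly group-theoretical
categories which would answer \cite[Question 5.2(ii)]{EG}?
\end{question}

\begin{thebibliography}{ENO}

\bibitem[A]{A} M. Ab\'ert, {\it On the probability of satisfying a
word in a group}, J. Group Theory {\bf 9} (2006), 685--694.

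\bibitem[D]{D} E. C. Dade, {\it Group-graded rings and modules},
Math. Z. {\bf 174} (1980), 241--262.

\bibitem[E]{E} P. Etingof, {\it On faithfulness of the lifting for
Hopf algebras and fusion categories}, Algebra Number Theory {\bf 12}
(2018); arXiv:1704.07855.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, {\it Reductions of tensor
categories modulo primes}, arXiv:1102.2517.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, {\it On
fusion categories}, Ann. of Math. (2) {\bf 162} (2005), 581--642.

\bibitem[GN]{GN} S. Gelaki and D. Naidu, {\it Some properties of
group-theoretical categories}, J. Algebra {\bf 322} (2009);
arXiv:0709.4326.

\bibitem[H]{H} P. Hall, {\it The Eulerian functions of a group},
Quart. J. Math. {\bf 7} (1936), 134--151.

\bibitem[It]{It} N. It\^o, {\it Some studies on group characters},
Nagoya Math. J. {\bf 2} (1951), 17--28.

\bibitem[L]{L} A. Lubotzky, {\it Images of word maps in finite simple
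groups}, arXiv:1211.6575.

\bibitem[Mi]{Mi} G. O. Michler, {\it Brauer's conjectures and the
classification of finite simple groups}, in: Representation Theory II
(Ottawa, 1984), Lecture Notes in Math. {\bf 1178}, Springer, 1986,
129--142.

\bibitem[Mo]{Mo} A. Moret\'o, {\it The main problem of block theory:
picky elements and subnormalizers}, arXiv:2604.24565.

\bibitem[Mu]{Mu} M. M\"uger, {\it From subfactors to categories and
topology I}, J. Pure Appl. Algebra {\bf 180} (2003), 81--157.

\bibitem[N]{N} D. Naidu, {\it Categorical Morita equivalence for
group-theoretical categories}, Comm. Algebra {\bf 35} (2007),
3544--3565.

\bibitem[O]{O} V. Ostrik, {\it Module categories over the Drinfeld
double of a finite group}, Int. Math. Res. Not. {\bf 2003}, no. 27,
1507--1520.

\end{thebibliography}

\end{document}
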